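\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Ct}{\mathcal{C}_\theta}
\newcommand{\HS}{\overline{\mathbb{R}^{n+1}_+}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The capillary $L_p$-Minkowski problem with an obtuse angle]
{The capillary $L_p$-Minkowski problem\\ with an obtuse contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mei, Wang and Weng posed the capillary $L_p$-Minkowski problem, proved existence theorems for $p>1$ and contact angles $\theta<\frac\pi2$, and left the obtuse angles open. We treat every obtuse angle and every real $p$ in $\RR^{n+1}$, $n\ge2$. For such angles, all positive smooth data are realized by convex bodies with contact angle $\theta$ and with the origin inside the flat face if and only if $|p|>n+1$. In the supercritical range $p<-n-1$, this solvability holds if and only if $\theta\ge\frac\pi2$. The solutions are smooth outside a closed set of area zero, and rotationally symmetric data admit solutions that are smooth up to the boundary. For general data we show that edges cannot be avoided.
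\end{abstract}

\maketitle

\section{Introduction}

Lutwak's $L_p$-Minkowski problem \cite{Lut} asks which measures on $\Sn$ have the form $h^{1-p}dS$, where $h$ and $dS$ are the support function and the surface area measure of a convex body in $\RR^{n+1}$. For $p>1$ it was settled by Lutwak \cite{Lut}, Chou--Wang \cite{CW} and Hug--Lutwak--Yang--Zhang \cite{HLYZ}. Chou--Wang also obtained weak solutions for $-n-1<p<1$, and an obstruction of Kazdan--Warner type at $p=-n-1$. The supercritical range $p<-n-1$ was reached much later by Guang--Li--Wang \cite{GLW}, through a Gauss curvature flow and the topology of a space of ellipsoids.

The capillary version of the problem is due to Mei--Wang--Weng \cite{MWW1,MWW2}. For contact angles $\theta<\frac\pi2$, the main theorem of \cite{MWW2} gives a smooth solution when $p>n+1$, when $p=n+1$ up to a constant factor, and when $1<p<n+1$ and the data are even. Hu--Ivaki \cite{HI} and Hu--Hu--Ivaki \cite{HHI} extended the even case to $p>-n-1$. Ding--Li--Liu \cite{DLL} found weak solutions for $1<p<n+1$ without evenness. These results are all confined to $\theta\le\frac\pi2$, and the obtuse case is recorded as open in \cite{MWW2,HHI}. It is the subject of this paper.

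\subsection{Setup and the problem}
Throughout, $n\ge2$. We write $x=(x',x_{n+1})$, $E=E_{n+1}$ and $\RR^{n+1}_+=\{x_{n+1}>0\}$, and we call vectors in $E^\perp=\RR^n$ horizontal. For $\nu\in\Sn$ put $t=\ip{\nu}{E}$. After a vertical translation, the spherical cap used in \cite{MWW2} is
\[
\Ct=\{\nu\in\Sn: t\ge\cos\theta\},\qquad \theta\in(0,\pi).
\]
Let $\sigma$, $d\sigma$ and $\nabla$ be the round metric, measure and connection, and let $\mu$ be the outer unit conormal of $\partial\Ct$. Given a positive function $f\in C^\infty(\Ct)$, the capillary $L_p$-Minkowski problem in its smooth form is
\begin{equation}\label{eq}
\begin{cases}
\det(\nabla^2h+h\sigma)=fh^{p-1}&\text{in }\Ct,\\
\nabla_\mu h=\cot\theta\,h&\text{on }\partial\Ct.
\end{cases}
\end{equation}
A \emph{classical solution} is a positive $h\in C^2(\Ct)$ that satisfies \eqref{eq} and $\nabla^2h+h\sigma>0$. It is the support function of a convex body in $\HS$ whose curved boundary has Gauss image $\Ct$ and meets $\RR^n$ at the angle $\theta$; see \cite[Proposition 2.6]{MWWX}. We call $f$ \emph{even} if $f(-\nu',t)=f(\nu',t)$, and \emph{rotationally symmetric} if it depends only on $t$.

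For a convex body $K\subset\HS$, let $h=h_K$ be its support function, $S_K$ its surface area measure, $\Omega=K\cap\RR^n$ its flat face, and $\Sigma=\partial K\cap\RR^{n+1}_+$. As in \cite{MWW3,DLL}, the \emph{contact angle} $\vartheta(x)$ at $x\in\partial\Omega$ is defined by
\[
\cos\vartheta(x)=\max\{\ip{\nu}{E}:\nu\text{ is an outer unit normal of $K$ at }x\}.
\]
The following is the weak formulation of \cite{DLL}, except that we allow $\Omega$ to be lower dimensional.

\begin{defn}
A \emph{weak solution} of \eqref{eq} is a convex body $K\subset\HS$ with $0\in K$ such that
\[
dS_K=fh^{p-1}\mathbf 1_{\Ct}\,d\sigma\qquad\text{on }\Sn\setminus\{-E\}.
\]
It is \emph{positive} if $h>0$ on $\Ct$, or equivalently if $0$ is an interior point of $\Omega\subset\RR^n$.
\end{defn}

A classical solution gives a positive weak solution with a unique normal at each point of $\Sigma$. A point of $\Sigma$ with more than one unit normal is called an \emph{edge point}.

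\subsection{Main results}
The first theorem requires no symmetry of $f$.

\begin{thm}\label{thm1}
Let $\theta\in[\frac\pi2,\pi)$, and let $f\in C^\infty(\Ct)$ be positive.
\begin{enumerate}
\item If $p<-n-1$, then \eqref{eq} has a weak solution. Every weak solution satisfies $C^{-1}\le h\le C$ on $\Ct$, where $C$ depends only on $n,p,\theta$ and $\|\log f\|_{C^1}$.
\item If $p>n+1$, then \eqref{eq} has exactly one weak solution, and it is positive.
\item If $p=n+1$, there is exactly one $\gamma>0$ for which \eqref{eq}, with $\gamma f$ in place of $f$, has a weak solution. This solution is positive and unique up to dilation.
\item If $1<p<n+1$, then \eqref{eq} has exactly one weak solution.
\end{enumerate}
If $f$ is rotationally symmetric, then in each case there is a rotationally symmetric solution.
\end{thm}

The positive solutions attain the prescribed angle everywhere.

\begin{thm}\label{thm2}
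Let $\theta\in[\frac\pi2,\pi)$ and $p\in\RR$, and let $K$ be a positive weak solution.
\begin{enumerate}
\item In the interior of $\Ct$, the function $h$ is smooth and $\nabla^2h+h\sigma>0$. Outside a closed set of $\mathcal H^n$-measure zero, $\Sigma$ is smooth and positively curved.
\item The contact angle equals $\theta$ at every point of $\partial\Omega$.
\item If $\theta=\frac\pi2$, or if $K$ is rotationally symmetric, then $h\in C^\infty(\Ct)$ and $h$ is a classical solution.
\end{enumerate}
\end{thm}

The ranges of $p$ and $\theta$ are sharp, and weak solutions cannot be dispensed with.

\begin{thm}\label{thm3}
In {\rm(1)--(3)}, let $\theta\in(\frac\pi2,\pi)$. All data below are positive and smooth.
\begin{enumerate}
\item If $-n-1\le p\le1$, some rotationally symmetric $f$ admits no weak solution.
\item If $1<p<n+1$, there is a rotationally symmetric $f$ whose weak solution is not positive.
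\item If $p<-n-1$ or $p>1$, there is an even $f$ such that, for every $\gamma>0$, every weak solution with data $\gamma f$ has an edge point.
\item If $\theta\in(0,\frac\pi2)$ and $p\le-n-1$, then $f=t^{-p-n-1}$ admits no weak solution.
\end{enumerate}
\end{thm}

Together, the three theorems answer the question left open in \cite{MWW2}.

\begin{cor}
Let $\theta\in(\frac\pi2,\pi)$ and $p\in\RR$. The following are equivalent:
\begin{enumerate}
\item $|p|>n+1$;
\item every positive smooth $f$ admits a positive weak solution;
\item every positive, smooth, rotationally symmetric $f$ admits a classical solution.
\end{enumerate}
There is no $p$ for which all positive, smooth, even $f$ admit classical solutions.
\end{cor}

We do not characterize the individual functions $f$ that admit a classical solution. Theorem \ref{thm1}(1) does not follow from \cite{GLW}, since here the density vanishes on an open set, $S_K$ has an atom of unknown mass, and the origin lies on $\partial K$. Even for $\theta=\frac\pi2$ one needs a closed solution with a mirror symmetry.

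\subsection{Outline of the proof}
The main step is an a priori estimate for $p<-n-1$. If a solution is very long in a direction $e$, its cone-volume measure concentrates near $e^\perp$. This conflicts with integral identities of the kind introduced in \cite{CW}, provided their boundary terms can be controlled. For $e=E$, the boundary term has the favorable sign exactly when $\theta\ge\frac\pi2$. We combine this sign with the condition $h(-E)=0$ to bound the height of $K$ by its minimal width. That bound then controls the boundary terms for horizontal $e$.

The estimate is uniform as $\theta\downarrow\frac\pi2$, so a Leray--Schauder degree can be computed on the hemisphere. The fixed point map is a curvature image operator, as in Petty \cite{Pet} and, for acute capillary bodies, in Hu--Ivaki \cite{HI}. It uses only Minkowski's existence theorem, so no boundary $C^2$ estimate is needed. Parts (2)--(4) of Theorem \ref{thm1} adapt the classical variational and uniqueness arguments of \cite{Lut,CW,HLYZ}.

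\subsection*{Organization of the paper}
Section \ref{sec2} collects facts about convex bodies and an integral identity. Section \ref{sec3} contains the a priori estimate. The three theorems are proved in Sections \ref{sec4}--\ref{sec6}.

\section{Convex bodies in the half-space}\label{sec2}

Our reference for convex geometry is \cite{Sch}. Integrals without a domain are taken over $\Ct$, and $c,C$ denote positive constants that may change from line to line. Support functions are extended to $\RR^{n+1}$ with homogeneity one. On $\partial\Ct$ we have
\[
\nu=(\sin\theta\,\omega,\cos\theta),\qquad \mu=(\cos\theta\,\omega,-\sin\theta),\qquad\omega\in\mathbb S^{n-1}.
\]

Let $0\in K\subset\HS$, and suppose that $S_K$ is supported in $\Ct\cup\{-E\}$. Then $h(-E)=0$. We write $S$ for the restriction of $S_K$ to $\Ct$, and
\[
V=|K|,\qquad H=h(E),\qquad M=\max_{x\in K}|x|,\qquad w(z)=h(z)+h(-z).
\]
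Every convex body is the intersection of its supporting half-spaces with normals in the support of its surface area measure \cite[Sections 2.2, 4.5]{Sch}. Thus
\begin{equation}\label{wulff}
K=\{x: x_{n+1}\ge0,\ \ip{x}{\nu}\le h(\nu)\text{ for all }\nu\in\Ct\}.
\end{equation}
In particular, every point of $\Sigma\cup\partial\Omega$ has a normal in $\Ct$. Moreover, $z\in\RR^n$ is interior to $\Omega$ if and only if $h-\ip{z}{\cdot}>0$ on $\Ct$.

If $S$ is absolutely continuous, then for $S$-almost every $\nu$ the only point of $K$ with normal $\nu$ is $X=\nabla h+h\nu$. The divergence theorem gives
\begin{equation}\label{div}
\int t\,dS=|\Omega|,\qquad \int h\,dS=(n+1)V,\qquad \int\ip{X}{e}\ip{\nu}{e}\,dS=V,
\end{equation}
where $e=E$ or $e$ is a horizontal unit vector. Hence $|\partial K|\le2S(\Ct)$. Recall that the inradius of $K$ is at least $V/|\partial K|$. We also have
\begin{equation}\label{width}
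0\le h\le w,\qquad \int w\,dS\le(n+1)(n+2)V.
\end{equation}
Indeed, $w$ and $S_K$ are translation invariant, and $w\le(n+2)h$ when the centroid is at the origin. For $p>0$,
\begin{equation}\label{coer}
\int h^p\,d\sigma\ge cM^p,
\end{equation}
because $x\mapsto\int\ip{x}{\nu}_+^p\,d\sigma$ is continuous and positive on the closed upper hemisphere.

If $p\le1-n$, every weak solution is positive, since $h$ is Lipschitz and $h^{p-1}$ is integrable. Whenever $p<0$, we put $q=-p$.

\begin{lem}\label{lem-id}
Let $p<0$, let $h\ge0$ be Lipschitz on $\Ct$ with $h^{p-1}$ integrable, and let $X=\nabla h+h\nu$. Let $a\in\RR^{n+1}$ and $\psi\in C^1(\Ct)$. If $h>0$, then
\begin{equation}\label{id}
q\int\psi\ip{X}{a}h^{p-1}d\sigma
=\int\big[(q-n)\psi\ip{\nu}{a}+\ip{\nabla\psi}{a}\big]h^p\,d\sigma
-\int_{\partial\Ct}\psi\ip{\mu}{a}h^p.
\end{equation}
If $\psi=0$ on $\partial\Ct$, the identity holds without the last term, even if $h$ has zeros.
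\end{lem}

\begin{proof}
Use $qh^{p-1}\nabla h=-\nabla h^p$ and $\operatorname{div}(a-\ip{a}{\nu}\nu)=-n\ip{a}{\nu}$, and integrate by parts. For the last assertion, apply this to $h+\varepsilon$ and use dominated convergence.
\end{proof}

In the gnomonic chart centered at a point of $\Sn$, the support function becomes the convex function $u(y)=\sqrt{1+|y|^2}\,h$. Its Monge--Amp\`ere measure is $(1+|y|^2)^{-1/2}dS_K$. We use two theorems of Caffarelli \cite{Caf1,Caf2} on convex Alexandrov solutions in an open convex set.
\begin{itemize}
\item[(C1)] If $0<\lambda\le\det D^2u\le\Lambda$, the set where $u$ agrees with a supporting affine function is a single point or has no extreme point in the domain.
\item[(C2)] If $u$ is strictly convex and $\det D^2u$ is positive and of class $C^\alpha$, $0<\alpha<1$, then $u\in C^{2,\alpha}_{\rm loc}$.
\end{itemize}
In particular, if $S_K$ has a positive $C^\alpha$ density on all of $\Sn$, then $h_K\in C^{2,\alpha}(\Sn)$.

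Finally, let $K$ be a positive weak solution with $\theta=\frac\pi2$. By \eqref{wulff}, $K$ contains the vertical projection of each of its points to $\RR^n$. So the union of $K$ and its mirror image is convex. Its support function is the extension of $h|_{\Ct}$ by reflection, and its surface area measure has density $fh^{p-1}$, with $f$ extended in the same way. This density is positive and Lipschitz. Therefore
\begin{equation}\label{refl}
\text{for $\theta=\tfrac\pi2$, the reflected function $h$ belongs to }C^{2,\alpha}(\Sn).
\end{equation}

\section{A priori estimates}\label{sec3}

The goal of this section is the following estimate.

\begin{thm}\label{apriori}
Let $\frac\pi2\le\theta\le\theta_0<\pi$, $n+1<q_0\le q\le q_1$ and $\|\log f\|_{C^1}\le A$. Every weak solution of \eqref{eq} with $p=-q$ satisfies
\begin{equation}\label{est}
\operatorname{diam}K\le C,\qquad \min_{\Ct}h\ge C^{-1},\qquad|\Omega|\ge C^{-1},
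\end{equation}
where $C=C(n,\theta_0,q_0,q_1,A)$. If $\theta=\frac\pi2$ and $f\equiv1$, then \eqref{est} holds for all $q\in(n+1,n+2]$ with $C=C(n)$.
\end{thm}

\subsection{Estimates for the width function}
The two lemmas below do not use the equation. Their constants are uniform for $n+1\le q\le q_1$. The width function $w$ is a norm. For a unit vector $e$, put
\[
N=\{z:w(z)\le1\},\qquad R=\max_N|z|,\qquad R_e=\max_N\ip{z}{e},\qquad I=\int_{\Sn}w^{-q}d\sigma.
\]
The minimal width of $K$ is $1/R$. Every chord of $K$ parallel to $e$ has length at most $1/R_e$, and $|\ip{\nu}{e}|\le R_ew(\nu)$. If $G\ge0$ is homogeneous of degree zero, polar coordinates give
\begin{equation}\label{polar}
\int_{\lambda N}G(z)|z|^{q-n-1}dz=\frac{\lambda^q}{q}\int_{\Sn}Gw^{-q}d\sigma,\qquad\lambda>0.
\end{equation}

\begin{lem}\label{lem-conc}
We have $cR^{q-n-1}|N|\le I\le CR^{q-n-1}|N|$, and
\[
\int_{\Sn}|\ip{\nu}{e}|\,w^{-q}d\sigma\le C\,(R_e/R)^{1/2}I.
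\]
\end{lem}

\begin{proof}
Choose $z_0\in N$ with $|z_0|=R$, and let $0<\varepsilon\le1$. The sets $\frac12(N\cap B_{\varepsilon R})+k\varepsilon z_0$, for integers $0\le k\le\frac1{2\varepsilon}$, lie in $N$ and have disjoint interiors. Hence $|N\cap B_{\varepsilon R}|\le C\varepsilon|N|$. The bounds for $I$ follow from \eqref{polar} on fixing a small $\varepsilon$.

On $N\setminus B_{\varepsilon R}$ we have $|\ip{z}{e}|/|z|\le R_e/(\varepsilon R)$. By \eqref{polar}, the last integral in the statement is at most $C(\varepsilon+R_e/(\varepsilon R))I$. Take $\varepsilon=(R_e/R)^{1/2}$.
\end{proof}

The next lemma is the place where $h(-E)=0$ enters.

\begin{lem}\label{lem-height}
Let $b\in(0,1]$. Suppose that, for some $z_*\in N$, the ball $B_{bR}(z_*)$ lies in the cone over $\Ct$. Then
\[
\int wh^{p-1}d\sigma\ge c\,RH\,I,\qquad c=c(n,q_1,b).
\]
Here $\theta\in[\frac\pi2,\pi)$. If $\theta>\frac\pi2$, the hypothesis always holds with $b=|\cos\theta|$.
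\end{lem}

\begin{proof}
Put $\delta=4/(bRH)$. Since $h\le w$, $w(-z)=w(z)$, and $\Ct$ contains a hemisphere, the integral is at least $I/2$. So we may assume $\delta\le\frac14$. Consider
\[
Q=-\frac EH+\delta\Big(z_*+\frac b4N\Big).
\]
For $z\in Q$ we have $|z/\delta-z_*|\le bR/2$, so $z$ lies in the cone over $\Ct$. The origin is not interior to this cone, so $|z_*|\ge bR$ and $|z|\ge\delta bR/2$. Since $h(-E)=0$ and $w(E)=H$, subadditivity gives
\[
h(z)\le2\delta,\qquad\tfrac12\le w(z)\le2\qquad\text{on }Q.
\]
Apply \eqref{polar} with $\lambda=2$, and with $G=(w/h)^{q+1}$ on the cone and $G=0$ elsewhere. We obtain
\[
\int wh^{-q-1}d\sigma\ge c\,\delta^{-q-1}(\delta R)^{q-n-1}\delta^{n+1}|N|\ge c\,\delta^{-1}I.
\]
For the last assertion, take $z_*\in N$ with $|z_*|=R$ and $\ip{z_*}{E}\ge0$.
\end{proof}

\subsection{$C^0$ estimate}
Suppose that $F\ge0$ and $Fh^{p-1}d\sigma\le dS$. Splitting $\Ct$ into $\{h\le\delta w\}$ and $\{h>\delta w\}$ and using \eqref{width}, we get
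\begin{equation}\label{trunc}
\int Fh^p\,d\sigma\le C\delta V+\delta^{-q}\int Fw^{-q}d\sigma\qquad\text{for all }\delta>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{apriori}]
\emph{Step 1: concentration.} By \eqref{div} and $h\le w$, we have $V\ge cI$. Taking $F=f$ and a small $\delta$ in \eqref{trunc} gives the reverse inequality. Thus
\begin{equation}\label{VI}
cI\le V\le CI.
\end{equation}
Taking $F=|\ip{\nu}{e}|f$ and using Lemma \ref{lem-conc}, we find
\begin{equation}\label{conc}
\int|\ip{\nu}{e}|\,h\,dS\le C\big(\delta+\delta^{-q}(R_e/R)^{1/2}\big)V\qquad\text{for all }\delta>0.
\end{equation}

\emph{Step 2: the height.} Let $m$ be the measure with density $fh^p$ on $\partial\Ct$. By \eqref{div} and \eqref{id} with $a=E$ and $\psi=tf$,
\begin{equation}\label{vert}
(q-n-1)V=\int\big[(q-n-1)t^2+t\ip{\nabla\log f}{E}\big]h\,dS+\sin\theta\cos\theta\;m(\partial\Ct).
\end{equation}
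Since $\cos\theta\le0$, this gives $\int|t|h\,dS\ge cV$. By \eqref{conc}, $R_E\ge bR$ for a controlled constant $b>0$. So some $z_*\in N$ satisfies $B_{bR}(z_*)\subset\HS$. Lemma \ref{lem-height}, \eqref{width} and \eqref{VI} yield $CV\ge\int w\,dS\ge cRHV$, that is,
\begin{equation}\label{H}
H\le C/R.
\end{equation}

\emph{Step 3: horizontal chords.} Let $e$ be a horizontal unit vector and $s=\ip{\nu}{e}$. On $\partial\Ct$ we have $\ip{\mu}{e}=s\cot\theta$. With $a=e$ and $\psi=sf$, identity \eqref{id} reads
\begin{equation}\label{hor}
(q-n-1)V=\int\big[(q-n-1)s^2+s\ip{\nabla\log f}{e}\big]h\,dS-\cot\theta\int_{\partial\Ct}s^2dm.
\end{equation}
With $a=E$ and $\psi=s^2f$, it gives
\[
\sin\theta\int_{\partial\Ct}s^2dm\le q\int s^2X_{n+1}\,dS+C\int|s|h\,dS.
\]
Moreover, by \eqref{width},
\begin{equation}\label{chord}
\int s^2X_{n+1}\,dS\le HR_e\int w\,dS\le CHR_eV.
\end{equation}
Combining these with \eqref{conc} and \eqref{H}, we obtain
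\[
1\le C\big(\delta+\delta^{-q}(R_e/R)^{1/2}+R_e/R\big)\qquad\text{for all }\delta>0.
\]
Hence $R_e\ge cR$, and every horizontal chord of $K$ has length at most $C/R$.

\emph{Step 4: conclusion.} The difference body $K-K$ contains $B_{1/R}$. If $x\in K-K$, then $|x_{n+1}|\le H\le C/R$. So $(x',0)\in(1+C)(K-K)$, and Step 3 gives $|x'|\le C/R$. Thus all widths of $K$ are comparable to $1/R$. It follows that $V$ is comparable to $R^{-n-1}$ and $I$ to $R^q$. By \eqref{VI}, $c\le R\le C$.

Consequently the diameter of $K$, its surface area, and the Lipschitz constant of $h$ are bounded. If $h$ attains its minimum over $\Ct$ at $\nu_0$, then
\[
\int\big(h(\nu_0)+C|\nu-\nu_0|\big)^{-q-1}d\sigma\le\int h^{p-1}d\sigma\le C|\partial K|\le C.
\]
Since $q+1\ge n+2$, this forces $h(\nu_0)\ge c$. By \eqref{wulff}, $K$ contains a half-ball of radius $c$, and \eqref{est} follows.

If $\theta=\frac\pi2$ and $f\equiv1$, divide \eqref{vert} and \eqref{hor} by $q-n-1$. This gives
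\begin{equation}\label{iso}
\int t^2h\,dS=\int s^2h\,dS=V,
\end{equation}
and the same argument applies with constants independent of $q\in(n+1,n+2]$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

\subsection{The hemisphere}
Fix $\alpha\in(0,1)$. The map $h\mapsto\det(\nabla^2h+h\sigma)$ acts between the subspaces of $C^{2,\alpha}(\Sn)$ and $C^\alpha(\Sn)$ that are $L^2$-orthogonal to the linear functions. Its derivative at $h\equiv1$ is the isomorphism $\Delta+n$. The inverse function theorem and uniqueness in the Minkowski problem give the following fact.
\begin{itemize}
\item[(M)] For densities that are $C^\alpha$-close to $1$ and orthogonal to the linear functions, the solution of the Minkowski problem, modulo translations, depends smoothly on the density as an element of $C^{2,\alpha}(\Sn)$.
\end{itemize}

The next lemma also follows from the uniqueness theorems for the closed isotropic problem in \cite{LL,Raj,Wan}. We include a proof. Like those in \cite{LL,Raj}, it rests on isotropy of the cone-volume measure and compactness.

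\begin{lem}\label{lem-unique}
There is $q_*\in(n+1,n+2)$ such that the unit half-ball is the only weak solution with $\theta=\frac\pi2$, $f\equiv1$ and $p=-q_*$.
\end{lem}

\begin{proof}
Otherwise there are $q_j\downarrow n+1$ and reflected solutions $h_j\not\equiv1$ on $\Sn$. By \eqref{iso} and the mirror symmetry,
\begin{equation}\label{iso2}
\int_{\Sn}h_j^{-q_j}Y\,d\sigma=0\qquad\text{for all spherical harmonics $Y$ of degree two.}
\end{equation}
By Theorem \ref{apriori}, a subsequence converges in $C^\alpha$ to a positive support function $h$. It solves $\det(\nabla^2h+h\sigma)=h^{-n-2}$, and it is smooth by Caffarelli's theorems. The solutions of this equation are ellipsoids centered at the origin; see \cite{Pet} and \cite[Section 10.5]{Sch}.

In principal axes, $h^2=\sum a_i^2\nu_i^2$. If $a_i>a_k$, interchanging $\nu_i$ and $\nu_k$ shows that $\int_{\Sn}(\nu_i^2-\nu_k^2)h^{-n-1}d\sigma<0$, contrary to \eqref{iso2}. So $h$ is constant, and the equation gives $h\equiv1$. By (M), $h_j\to1$ in $C^{2,\alpha}$.

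The functions $v_j=(h_j-1)/\|h_j-1\|_{C^0}$ solve linear equations whose coefficients converge in $C^\alpha$ to those of $\Delta+2(n+1)$. By the Schauder estimates, a subsequence converges to a spherical harmonic $v\not\equiv0$ of degree two. From \eqref{iso2} we have $\int_{\Sn}(h_j^{-q_j}-1)v\,d\sigma=0$. Dividing by $\|h_j-1\|_{C^0}$ and passing to the limit gives $\int_{\Sn}v^2d\sigma=0$, a contradiction.
\end{proof}

\subsection{The case $p<-n-1$}
The bounds in part (1) follow from Theorem \ref{apriori}. To prove existence, we define a map $T$ on functions $g\in C^0(\Ct)$.

The function $b\mapsto\int e^{g+\ip{b}{\nu}}d\sigma$ is strictly convex and coercive on $\RR^n$. Let $b(g)$ be its minimum point, and put
\[
\psi_g=e^{g+\ip{b(g)}{\nu}},\qquad\beta(g)=\int t\psi_g\,d\sigma.
\]
Then $\int\nu'\psi_g\,d\sigma=0$. Suppose that $\beta(g)>0$. The measure $\psi_g\mathbf 1_{\Ct}d\sigma+\beta(g)\delta_{-E}$ has centroid zero and is not concentrated on a great subsphere. By Minkowski's theorem, it is the surface area measure of a convex body $K_g$, unique up to translation. We place the facet $\Omega$ with normal $-E$ in $\RR^n$. Its area is $\beta(g)$.

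The function
\[
z\longmapsto\int f\,(h_{K_g}-\ip{z}{\nu})^p\,d\sigma
\]
is strictly convex in the interior of $\Omega$. For $z\in\partial\Omega$, the Lipschitz function $h_{K_g}-\ip{z}{\cdot}$ has a zero in $\Ct$. Since $q>n$, Fatou's lemma shows that the integral tends to infinity at $\partial\Omega$. Translate $K_g$ so that the unique minimum point is the origin. Its support function $h_g$ is then positive on $\Ct$, and
\begin{equation}\label{center}
\int\nu'fh_g^{p-1}d\sigma=0.
\end{equation}
Define $T(g)=\log(fh_g^{p-1})$. If $T(g)=g$, then $b(g)=0$ by \eqref{center}, and so $K_g$ is a weak solution.

For $\tau\in[0,1]$, carry out this construction with the data
\[
\theta_\tau=(1-\tau)\tfrac\pi2+\tau\theta,\qquad p_\tau=-(1-\tau)q_*+\tau p,\qquad f_\tau=f^\tau|_{\mathcal C_{\theta_\tau}},
\]
and call the resulting maps $\beta_\tau$ and $T_\tau$. We identify all the caps with the hemisphere by rescaling the polar angle.

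On $\{\beta_\tau(g)>0\}$, the map $(\tau,g)\mapsto T_\tau(g)$ is continuous from $[0,1]\times C^0$ to $C^\alpha$. Indeed, $b$ and $\beta$ are continuous. The solution of the Minkowski problem is continuous, modulo translations, under weak convergence of measures \cite[Chapter 8]{Sch}. The minimum point above is continuous by strict convexity. Finally, uniform convergence of support functions implies convergence in $C^\alpha$.

By Theorem \ref{apriori}, there is $C_1$ such that all fixed points, for all $\tau$, lie in the relatively open set
\[
\mathcal O=\{(\tau,g)\in[0,1]\times C^\alpha:\ \|g\|_{C^\alpha}<C_1,\ \beta_\tau(g)>C_1^{-1}\}.
\]
The closure of $\mathcal O$ in $[0,1]\times C^0$ is a compact subset of $\{\beta_\tau(g)>0\}$. Hence $T$ is a compact map on $\overline{\mathcal O}$. By the homotopy invariance of the Leray--Schauder degree \cite{Dei}, the number $\deg(\mathrm{Id}-T_\tau,\mathcal O_\tau,0)$ does not depend on $\tau$.

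For $\tau=0$, the only fixed point is $g=0$, by Lemma \ref{lem-unique}. Extend functions to $\Sn$ by reflection. By (M), and by the implicit function theorem for $b(g)$ and for the minimum point, $T_0$ is smooth near $0$. Its derivative is $DT_0(0)g=-(q_*+1)v$, where
\[
\Delta v+nv=g-\Pi g,\qquad\Pi v=0,
\]
and $\Pi$ is the $L^2$-projection onto the linear functions. If $DT_0(0)g=g$, then $\Delta g+(n+1+q_*)g=0$. The number $n+1+q_*$ lies strictly between the consecutive eigenvalues $2(n+1)$ and $3(n+2)$ of $-\Delta$, so $g=0$. The degree is therefore $\pm1$, and $T_1$ has a fixed point.

If $f$ is rotationally symmetric, the same argument applies in the subspace of rotationally symmetric $g$.

\subsection{The case $p>1$}
\emph{Existence.} Minimize $J(K)=\int fh_K^p\,d\sigma$ among convex bodies with $0\in K\subset\HS$ and $|K|=1$. Inequality \eqref{coer} holds for all these bodies, so a minimizer $K$ exists by Blaschke's selection theorem. For a continuous $\varphi\ge0$ on $\Ct$ and $\varepsilon\ge0$, let
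\[
K_\varepsilon=\{x:x_{n+1}\ge0,\ \ip{x}{\nu}\le h(\nu)+\varepsilon\varphi(\nu)\text{ for all }\nu\in\Ct\}\supset K.
\]
By minimality and scaling,
\begin{equation}\label{min}
\int f(h+\varepsilon\varphi)^p\,d\sigma\ge J(K)\,|K_\varepsilon|^{p/(n+1)}.
\end{equation}
Taking $\varepsilon=0$ gives $K_0=K$. Thus $K$ is a Wulff shape with normals in $\Ct\cup\{-E\}$. By Alexandrov's lemmas \cite[Section 7.5]{Sch}, applied with the origin at an interior point, $S_K$ is supported in this set and $|K_\varepsilon|=1+\varepsilon\int\varphi\,dS+o(\varepsilon)$.

Differentiating \eqref{min} shows that the measure
\[
d\eta=fh^{p-1}d\sigma-\frac{J(K)}{n+1}\,dS
\]
is nonnegative. By \eqref{div}, $\int h\,d\eta=0$. Since $p>1$, also $\eta(\{h=0\})\le0$. Hence $\eta=0$, and $K$ is a weak solution for a constant multiple of $f$. If $p\ne n+1$, a dilation removes the constant.

\emph{Uniqueness.} Let $K_1,K_2$ be weak solutions with data $\gamma_1f,\gamma_2f$, and put $J_i=J(K_i)$. Then $(n+1)V_i=\gamma_iJ_i$. The inequalities of Minkowski and H\"older give
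\[
\Big(\frac{V_2}{V_1}\Big)^{\frac1{n+1}}\le\frac{\int h_2\,dS_1}{(n+1)V_1}=\frac1{J_1}\int fh_1^{p-1}h_2\,d\sigma\le\Big(\frac{J_2}{J_1}\Big)^{\frac1p}.
\]
Interchanging the indices shows that equality holds. So $h_2=\lambda h_1$ on $\Ct$ for some $\lambda>0$. By \eqref{wulff}, $K_2=\lambda K_1$, and then $\gamma_2=\lambda^{n+1-p}\gamma_1$. This proves the uniqueness statements, and with them the statement on rotational symmetry.

\emph{Positivity for $p\ge n+1$.} Suppose that $h(\nu_0)=0$ for some $\nu_0\in\Ct$. Let $B_r^+=B_r\cap\RR^{n+1}_+$. For small $r$, convexity gives $|B_r^+\cap K|\ge cr^{n+1}$. Since $\nu_0\ne-E$, also $|B_r^+\setminus K|\ge cr^{n+1}$. The relative isoperimetric inequality in $B_r^+$ now yields
\[
cr^n\le\mathcal H^n(\Sigma\cap B_r)\le S(\{h<r\})\le Cr^{p-1}\sigma(\{0<h<r\})=o(r^n)
\]
as $r\to0$. This contradiction completes the proof of Theorem \ref{thm1}.\qed

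\section{Proof of Theorem \ref{thm2}}\label{sec5}

We claim that if the normal cone of $K$ at a point $x$ meets the interior of $\Ct$, then it is a single ray. The normal cone is pointed, so it is the convex hull of its extreme rays. The cone $\{z:z_{n+1}\le|z|\cos\theta\}$ is convex, because $\theta\ge\frac\pi2$. Hence some extreme ray of the normal cone meets the interior of $\Ct$. Near this ray, the density of $S_K$ lies between two positive constants. In the gnomonic chart centered there, the normal cone is the set where $u$ agrees with the supporting affine function defined by $x$. The claim follows from (C1).

By the claim, $u$ is strictly convex near every interior point of $\Ct$. By (C2) and Schauder theory, $h$ is smooth there and $\nabla^2h+h\sigma>0$. Thus $X$ embeds the interior of $\Ct$ onto a smooth, positively curved, open subset of $\partial K$. Every other point of $\Sigma$ has a normal in $\partial\Ct$. The points with such a normal form a closed set of area $S_K(\partial\Ct)=0$. This proves (1).

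A point of $\partial\Omega$ has the normal $-E$ and also a normal in $\Ct$. By the claim, it has no normal in the interior of $\Ct$. This proves (2).

For $\theta=\frac\pi2$, the reflected function is $C^{2,\alpha}$ by \eqref{refl}, so $\nabla_\mu h=0$. The Schauder theory for the Neumann problem gives $h\in C^\infty(\Ct)$.

Now let $\theta>\frac\pi2$ and let $K$ be rotationally symmetric. Write $h=h(\phi)$, where $t=\cos\phi$. The distance from $X$ to the axis is $\varrho=h\sin\phi+h'\cos\phi$, and the equation reads
\[
h''+h=fh^{p-1}(\sin\phi/\varrho)^{n-1}.
\]
For $\frac\pi2<\phi<\theta$ we have $h=\varrho\sin\phi+X_{n+1}\cos\phi\le\varrho$. So $\varrho$ is bounded below, and $h$ is smooth up to $\phi=\theta$.

By (2) and symmetry, every $\nu\in\partial\Ct$ is a normal at some point of $\partial\Omega$. If $X_{n+1}(\nu)>0$, rotating the segment from that point to $X(\nu)$ produces a set of positive area with normals in $\partial\Ct$. This is impossible. Hence $X_{n+1}=h\cos\theta-\sin\theta\,\nabla_\mu h=0$ on $\partial\Ct$, which is the boundary condition.\qed

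\section{Proof of Theorem \ref{thm3}}\label{sec6}

\subsection{Nonexistence for negative $p$}
Suppose first that either $\theta<\frac\pi2$ and $q\ge n+1$, or $\theta>\frac\pi2$ and $q=n+1$. Let $f=t^{q-n-1}$, so that $f\equiv1$ in the second case. A weak solution is positive, and \eqref{id} with $a=E$ and $\psi=tf$ gives
\[
n(n+1-q)V=\sin\theta\cos\theta\int_{\partial\Ct}fh^p.
\]
The two sides cannot be equal in either case. This proves (4), and (1) for $p=-n-1$.

From now on $\theta>\frac\pi2$. Let $0<q<n+1$, and put
\[
\varphi(t)=\Big(\frac{t-\cos\theta}{1-\cos\theta}\Big)^{1-\cos\theta},\qquad f=e^{-\Lambda t}.
\]
The function $\varphi$ is convex and $C^1$, with $\varphi(\cos\theta)=\varphi'(\cos\theta)=0$ and $\varphi(1)=\varphi'(1)=1$. In particular, $\varphi(t)\ge t$. For a weak solution, \eqref{div} and Lemma \ref{lem-id} give
\[
qV\le q\int\varphi X_{n+1}\,dS=\int B_\Lambda\,h\,dS,\qquad B_\Lambda=(q-n)t\varphi+(1-t^2)(\varphi'-\Lambda\varphi).
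\]
Both $B_0(\cos\theta)=0$ and $B_0(1)=q-n$ are less than $\frac q{n+1}$, and $(1-t^2)\varphi>0$ between these endpoints. So for large $\Lambda$ we have $B_\Lambda<\frac q{n+1}$ everywhere, which gives $qV<qV$. This proves (1) for $-n-1<p<0$.

\subsection{The range $0\le p<n+1$}
Fix a smooth function $\zeta(t)\ge0$ supported in $(\cos\theta,\frac12\cos\theta)$, with $\zeta=1$ on a small geodesic ball $D_0$. Let $f=1+\Lambda\zeta$, and let $K$ be a weak solution. The constants below do not depend on $\Lambda$. Put $U=\{t\ge\frac12\cos\theta\}$. Since $\int t\,dS\ge0$ and $f=1$ on $U$,
\begin{equation}\label{area}
|\partial K|\le2S(\Ct)\le CS(U)=C\int_Uh^{p-1}d\sigma.
\end{equation}
For $p=1$ and large $\Lambda$, this is already a contradiction.

\emph{Case 1: $0\le p<1$.} Let $D$ be a small geodesic ball in the interior of $\Ct$. We claim that
\begin{equation}\label{sub}
\sigma(D\cap\{h<r\})\le Cr^{(n+1-p)/2}\qquad\text{for all }r>0.
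\end{equation}
In the gnomonic chart, $D\cap\{u<2r\}$ is a convex set containing $D\cap\{h<r\}$, and $\det D^2u\ge cr^{p-1}$ on it. If it is nonempty, let $\mathcal E$ be its John ellipsoid. Since $0\le u\le2r$ on $\mathcal E$, the subgradient image of the concentric half of $\mathcal E$ has volume at most $Cr^n/|\mathcal E|$. Thus $r^{p-1}|\mathcal E|^2\le Cr^n$, which proves \eqref{sub}.

As $n\ge2$, we have $(n+1-p)/2>1-p$. Covering $U$ by finitely many such balls, we get $\int_Uh^{p-1}d\sigma\le C$. By \eqref{area} and the isoperimetric inequality, $V\le C$. On the other hand, \eqref{sub} shows that $h\ge c$ on half of $D_0$. Hence $(n+1)V\ge\Lambda\int_{D_0}h^pd\sigma\ge c\Lambda$. This is impossible for large $\Lambda$, and (1) is proved.

\emph{Case 2: $1<p<n+1$.} We use the isoperimetric inequality as in the $C^0$ estimate of \cite{MWW2}. By \eqref{coer} and \eqref{area},
\[
cM^p\le V\le C|\partial K|^{\frac{n+1}n}\le CM^{\frac{(p-1)(n+1)}n}.
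\]
The last exponent is less than $p$, so $M\le C$.

Suppose that $K$ is positive. By Theorem \ref{thm2}, in the chart centered at the center of $D_0$ the function $u$ is smooth, with $0<u\le C$ and $\det D^2u\ge c\Lambda u^{p-1}$ on $D_0$. Let $v=A|y|^{2n/(n+1-p)}$, where $A$ is independent of $\Lambda$ and so large that $v>u$ on $\partial D_0$. Then $v\in C^2$ and $\det D^2v=C_Av^{p-1}$. Since $u(0)>v(0)$, the function $u-v$ has a positive interior maximum. At that point,
\[
c\Lambda u^{p-1}\le\det D^2u\le\det D^2v\le C_Au^{p-1}.
\]
This fails for large $\Lambda$, and (2) is proved.

\subsection{Formation of edges}
Let $\Gamma=\{x:|x'|\le|\cot\theta|\,x_{n+1}\}$. Suppose that a weak solution $K$ has no edge point. Then a unit vector outside $\Ct$ can be a normal of $K$ only at points of $\Omega$. By continuity,
\begin{equation}\label{noedge}
h(\sin\theta\,\omega,\cos\theta)=\sin\theta\,h_\Omega(\omega)\quad\text{for all }\omega\in\mathbb S^{n-1},\qquad\text{and hence}\quad K\subset\Omega+\Gamma.
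\end{equation}
In each range of $p$ we construct even functions $f_j$. We suppose that, for every $j$, some multiple of $f_j$ has a weak solution $K_j$ satisfying \eqref{noedge}, and we derive a contradiction.

\medskip
\noindent\emph{Case 1: $p>1$.} Let $\nu_i^\pm=\pm\sin\theta\,E_i+\cos\theta\,E$ for $1\le i\le n$. Choose $f_j$ so that $f_jd\sigma$ converges weakly to $\delta_E+\sum_{i,\pm}\delta_{\nu_i^\pm}$. Dilate $K_j$ so that $M=1$. Then $dS=\gamma_jf_jh^{p-1}d\sigma$ for some $\gamma_j>0$.

Every unit vector in $\HS$ has a positive inner product with $E$ or with some $\nu_i^\pm$. So, as in \eqref{coer}, $\int f_jh^pd\sigma\ge c$ for large $j$. Thus $c\gamma_j\le V\le C$ and $|\partial K_j|\le C\gamma_j$. In particular, $\gamma_j$ is bounded above and the inradii are bounded below. A subsequence converges to a convex body $K$ whose surface area measure is supported in $\{\pm E,\nu_i^\pm\}$. Therefore
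\[
K=\{x:0\le x_{n+1}\le H,\ \pm x_i\le b_i^\pm+|\cot\theta|\,x_{n+1}\text{ for }1\le i\le n\},
\]
with $H>0$ and $b_i^\pm\ge0$.

Let $\nu=\sin\theta\,(E_1+E_2)/\sqrt2+\cos\theta\,E$. The maximum of $\ip{x}{\nu}$ over the slice of $K$ at height $r$ is a constant plus $(\sqrt2-1)|\cos\theta|\,r$. So the maximum over $K$ is not attained in $\RR^n$. For $K_j$ it is attained there by \eqref{noedge}, and this property passes to the limit. This is a contradiction.

\medskip
\noindent\emph{Case 2: $p<-n-1$.} After a dilation, we may assume that $K_j$ has data $f_j$. Put
\[
F=\Big(1+\frac{2\nu_1^2}{\sin^2\theta}\Big)^q,\qquad\rho_j=t^{q-n-1}\chi_j(t),\qquad f_j=F+\Lambda_j\rho_j\qquad(j\ge2).
\]
Here $\chi_j$ is smooth and nondecreasing, $\chi_j=\rho_j=0$ for $t\le1-\frac1j$, and $\chi_j(1)=1$. The constants $\Lambda_j$ are chosen in Step 1. We omit the index $j$ from the quantities attached to $K_j$, and split
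\[
dS=dS'+dS'',\qquad dS'=Fh^{p-1}d\sigma,\qquad dS''=\Lambda_j\rho_jh^{p-1}d\sigma.
\]

\emph{Step 1: $\int h\,dS'=o(V)$.} If $RH>j$, then Lemma \ref{lem-height} and \eqref{width} give $I\le CV/j$.

If $RH\le j$, let $Q=E/H+\delta N$, where $\delta>0$ is small and depends only on $j$, $n$ and $q$. On $Q$ we have $|Hz-E|\le\delta j$. So we can arrange that $Q\subset2N$, and that $|z|\ge R/(2j)$ and $\rho_j(z/|z|)\ge\frac12$ on $Q$. By \eqref{polar} and Lemma \ref{lem-conc}, $\int\rho_jw^{-q}d\sigma\ge c_jI$, with $c_j>0$ independent of $\Lambda_j$ and of the body. Choose $\Lambda_j=j/c_j$. Since $h\le w$, we get $(n+1)V\ge jI$.

In both cases $I=o(V)$, and the assertion follows from \eqref{trunc}.

Let $m_j$ be the measure with density $Fh^p$ on $\partial\Ct$. By Step 1 and \eqref{id},
\begin{equation}\label{layer}
q\int\varphi\ip{X}{a}\,dS'=-\int_{\partial\Ct}\varphi\ip{\mu}{a}\,dm_j+o(V),
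\end{equation}
uniformly for unit vectors $a$ and for $\varphi$ in bounded subsets of $C^1(\Ct)$.

\emph{Step 2: $\operatorname{diam}K_j\le CH$.} Let $e$ be a horizontal unit vector and $s=\ip{\nu}{e}$. Since $t\rho_j'\ge(q-n-1)\rho_j$, identity \eqref{id} gives
\[
q\int s\ip{X}{e}\,dS''=\Lambda_j\int\big[\rho_j+s^2\big((q-n-1)\rho_j-t\rho_j'\big)\big]h^pd\sigma\le(n+1)V.
\]
By \eqref{div}, it follows that $q\int s\ip{X}{e}\,dS'\ge(q-n-1)V$. Apply \eqref{layer} with $(\varphi,a)=(s,e)$ and with $(\varphi,a)=(s^2,E)$, and then use \eqref{chord}. This gives
\[
(q-n-1)V\le|\cot\theta|\int_{\partial\Ct}s^2dm_j+o(V)\le CHR_eV+o(V).
\]
So $R_e\ge c/H$ for large $j$. Hence $\operatorname{diam}\Omega\le CH$, and the assertion follows from \eqref{noedge}.

\emph{Step 3: the inradius of $K_j$ is at least $cH$.} By Step 2, $w\ge H/2$ on the support of $\rho_j$ for large $j$. So $\int X_{n+1}dS''\le CV$ by \eqref{width}. From \eqref{layer} with $(\varphi,a)=(t,E)$, and from \eqref{div},
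\[
\sin\theta\,|\cos\theta|\;m_j(\partial\Ct)=q\int tX_{n+1}\,dS''-qV+o(V)\le CV.
\]
Now \eqref{layer} with $(\varphi,a)=(1,E)$ yields $\int X_{n+1}dS\le CV$.

The convex body $K_j\cap\{x_{n+1}\ge H/2\}$ contains a translate of $\frac12K_j$, and its flat bottom carries at most half of its surface area. Hence $\int X_{n+1}dS\ge cH|\partial K_j|$. We conclude that $V/|\partial K_j|\ge cH$.

\emph{Step 4: the limit is a round cone.} Along a subsequence, $K_j/H$ converges to a convex body $K$ of height one. By Step 1, the measure $h_KdS_K$ is concentrated at $E$. So $K$ has the same volume as the convex hull of the origin and its top facet, and therefore equals this convex hull. In particular $K\cap\RR^n=\{0\}$, and \eqref{noedge} gives $K\subset\Gamma$.

Let $\varphi\in C^1(\Ct)$ vanish near $E$. By \eqref{layer} and the weak continuity of support measures \cite[Section 4.2]{Sch},
\begin{equation}\label{limit}
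\sin\theta\,\lim_{j\to\infty}H^{-n-1}\int_{\partial\Ct}\varphi\,dm_j=q\int_{\partial K}\varphi(\nu)\,x_{n+1}\,d\mathcal H^n.
\end{equation}
Taking $\varphi\ge0$ with $\varphi=0$ on $\partial\Ct$, we see that $S_K$ is supported in $\partial\Ct\cup\{E\}$. Every supporting half-space of $K$ with normal in $\partial\Ct$ contains $\Gamma$. Hence $K=\Gamma\cap\{x_{n+1}\le1\}$. By \eqref{limit}, the measures $H^{-n-1}m_j$ converge weakly to a positive multiple of the round measure on $\partial\Ct$.

\emph{Step 5: the flat faces.} Let $k_j$ be the support function of the flat face of $K_j$, divided by its maximum on $\mathbb S^{n-1}$. A subsequence converges uniformly to a support function $k\ge0$ with $\max k=1$. By \eqref{noedge}, the density of $H^{-n-1}m_j$ is $\lambda_j(1+2\omega_1^2)^qk_j^{-q}$ for some constant $\lambda_j>0$.

Test Step 4 with functions supported in $\{k>0\}$. It follows that $\lambda_j$ has a finite positive limit, and that $k=c(1+2\omega_1^2)$ on $\{k>0\}$ for some $c>0$. This set is therefore both open and closed, so it is all of $\mathbb S^{n-1}$. But along a great circle through $E_1$ we have $k''+k=-c<0$ at $E_1$. Thus $k$ is not a support function. This contradiction proves (3), and completes the proof of Theorem \ref{thm3}.\qed

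\end{document}
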